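\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\rot}{\mathop{\mathrm{rot}}\nolimits}
\newcommand{\der}{\mathrm{d}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{\Large
Lassos and complex magnetic fields:\\
A short proof of the improved Hardy-Laptev-Weidl inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of Krej\v{c}i\v{r}\'{\i}k's extension
of the Hardy inequality of Laptev and Weidl to complex magnetic fields.
It consists in integrating one derivative along a lasso-shaped curve
and applying Minkowski's inequality.
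No spectral theory, compactness, cut-off function
or auxiliary Hardy inequality is involved.
The constant is explicit, and the argument also works in~$L^p$
and for a large class of complex gauges.
\end{abstract}

\section{Introduction}

A wave function transported once around a magnetic field
comes back multiplied by a factor determined by the enclosed flux.
For real fields this factor is the Aharonov-Bohm phase,
while for complex fields it may also change the modulus.
Unless the factor equals one, a single-valued function cannot be large
at a point without having a large magnetic gradient
somewhere on the way.
The purpose of this note is to show that,
for a suitable choice of the path,
this remark is already a proof of the magnetic Hardy inequality.

\subsection{The Hardy inequality for complex fields}

The Laplacian in the plane satisfies no Hardy inequality.
Laptev and Weidl~\cite{LW} discovered that a real magnetic field
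of non-integer flux restores one,
and Krej\v{c}i\v{r}\'{\i}k \cite[Thm.~1]{K} extended their result
to complex fields.
The following is his theorem, supplemented by a value of the constant.

\begin{Theorem}\label{Thm.Hardy}
Let $B:\Real^2\to\Com$ be smooth and supported in the disk
$D_R:=\{|x|<R\}$, where $R>0$. Suppose that
\begin{equation}\label{flux}
  \Phi := \int_{\Real^2} B(x)\,\der x \ \notin\ 2\pi\Int \,,
\end{equation}
that is, $\Re\Phi\notin 2\pi\Int$ or $\Im\Phi\neq0$.
Put $\nabla_{\!A}:=\nabla-iA$, where
\begin{equation}\label{gauge}
  A(x) := (-x_2,x_1)\int_0^1 B(tx)\,t\,\der t \,.
\end{equation}
Then
\begin{equation}\label{Hardy}
  \forall\psi\in C_0^\infty(\Real^2)\,,\qquad
  \int_{\Real^2}|\nabla_{\!A}\psi(x)|^2\,\der x
  \geq c\int_{\Real^2}\frac{|\psi(x)|^2}{1+|x|^2}\,\der x
\end{equation}
with the positive constant
\begin{equation}\label{constant}
  c := \frac{|e^{-i\Phi}-1|^2\,e^{-2M}}{(2+2\pi)^2\,(1+R^2)} \,,
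  \qquad\mbox{where}\qquad
  M := \int_{\Real^2}|\Im B(x)|\,\der x \,.
\end{equation}
\end{Theorem}

For real fields, \eqref{constant} reads
$c=\sin^2(\Phi/2)/[(1+\pi)^2(1+R^2)]$,
which is optimal up to a factor depending on~$R$ only
(Remark~\ref{Rem.optimal}).

Neither the exponent~$2$ nor the particular potential~\eqref{gauge}
is important for our proof, which also gives the following statement.

\begin{Theorem}\label{Thm.robust}
Let $B$, $R$ and~$\Phi$ be as in Theorem~\ref{Thm.Hardy}.
Let $A:\Real^2\to\Com^2$ be any smooth potential such that
$\rot A:=\partial_1A_2-\partial_2A_1=B$ and
\begin{equation}\label{decay}
  \kappa := \sup_{x\in\Real^2}\,(R+|x|)\,|\Im A(x)| < \infty \,.
\end{equation}
Then, for all $p\in[1,\infty)$ and $\psi\in C_0^\infty(\Real^2)$,
\begin{equation}\label{Hardy.p}
  \left\|\frac{\psi}{R+|x|}\right\|_{L^p(\Real^2)}
  \leq \frac{(2+2\pi)\,e^{(2+2\pi)\kappa}}{|e^{-i\Phi}-1|}\,
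  \|\nabla_{\!A}\psi\|_{L^p(\Real^2)} \,.
\end{equation}
\end{Theorem}

The potential~\eqref{gauge} satisfies~\eqref{decay},
as is seen from~\eqref{polar} below.
Some restriction on~$\Im A$ is necessary (Remark~\ref{Rem.gauge}).
For $L^p$ Hardy inequalities with real fields, see~\cite{CKLL}.

\subsection{Earlier proofs and the role of loops}

The proof in~\cite{K}, which builds on~\cite{LW} and~\cite{CK},
has three stages.
First, the non-self-adjoint momentum on each circle $|x|=r$ is analysed.
Its least singular value is shown to be continuous in~$r$,
and positive when the enclosed flux is not in~$2\pi\Int$.
Second, a cut-off, two one-dimensional inequalities
and an interpolation turn the resulting bound on an annulus
into a global inequality with a logarithmic weight.
Third, that inequality is used in~$D_R$
and the bound on circles is used outside.

Two later approaches concern real fields,
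not necessarily of compact support.
Fanelli and Kova\v{r}\'{\i}k~\cite{FK} obtain explicit constants
through the factorisation of the Pauli operator,
Fourier series and weighted one-dimensional Hardy inequalities.
Kova\v{r}\'{\i}k and Rossaro~\cite{KR} derive logarithmic weights
from a local bound of Weidl, the diamagnetic inequality,
a trace theorem and a cut-off.

We replace the three stages by one pointwise estimate.
Its source, Lemma~\ref{Lem.loop}, is the variation of constants formula
and is not new.
The closest precedent is due to Suragan \cite[Secs.~2 and~4]{S},
who integrates around centred circles to get explicit $L^p$ Hardy constants
for real and complex Aharonov-Bohm potentials.
Ballmann, Br\"uning and Carron~\cite{BBC} bound eigenvalues
of connection Laplacians by the holonomy of loops,
and use the standard device of moving the base point of a loop
along a path.
Transport along segments, combined with the Stokes formula,
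also yields $L^p$ bounds in the work of
Nguyen and Van Schaftingen~\cite{NV}.
The use of polar coordinates goes back to~\cite{LW}.

What we add is the choice of the loops.
For a smooth field, the centred circle through a point of~$D_R$
need not enclose the whole flux,
so circles alone do not give~\eqref{Hardy}.
We attach to \emph{every} point a lasso with a radial handle
of the \emph{same} length~$R$.
Each lasso encloses the whole flux,
and integration along the lassos is a superposition of rotations
and outward radial shifts, none of which increases the $L^2$ norm.
Hence no passage from a local to a global inequality is needed.

The proof of Theorem~\ref{Thm.Hardy} consists of Lemma~\ref{Lem.loop}
and Section~\ref{Sec.proof}.
It relies on no result of the works cited above.
The theorems of~\cite{K} on quasi-self-adjointness
and on logarithmic weights are neither used nor reproved.

\section{Transport along a closed curve}

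Throughout, $u\cdot v:=u_1v_1+u_2v_2$ for $u,v\in\Com^2$.

\begin{Lemma}\label{Lem.loop}
Let $\gamma:[0,L]\to\Real^2$ be a piecewise smooth curve of unit speed
with $\gamma(0)=\gamma(L)=x$,
and let the complex-valued $A$ and~$\psi$ be smooth near it.
Put $h(\tau):=\int_0^\tau A(\gamma(\sigma))\cdot\gamma'(\sigma)\,\der\sigma$.
If $|\Im h|\leq M$ on $[0,L]$, then
\begin{equation}\label{loop}
  |e^{-ih(L)}-1|\,|\psi(x)|
  \leq e^M\int_0^L|(\nabla_{\!A}\psi)(\gamma(\tau))|\,\der\tau \,.
\end{equation}
\end{Lemma}

\begin{proof}
Integrate the identity
$\big(e^{-ih}\,\psi(\gamma)\big)'
=e^{-ih}\,\gamma'\cdot(\nabla_{\!A}\psi)(\gamma)$
over $[0,L]$ and use $|e^{-ih}|\leq e^M$.
\end{proof}

\section{Hardy inequalities from lassos}

\subsection{The transverse gauge}\label{Sec.proof}

\begin{proof}[Proof of Theorem~\ref{Thm.Hardy}]
Write $x=r\omega_\theta$ with $r>0$ and
$\omega_\theta:=(\cos\theta,\sin\theta)$.
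Formula~\eqref{gauge} becomes
\begin{equation}\label{polar}
  A(x)=(-\sin\theta,\cos\theta)\,\frac{a(r,\theta)}{r} \,,
  \qquad\mbox{where}\qquad
  a(r,\theta):=\int_0^r B(t\omega_\theta)\,t\,\der t \,.
\end{equation}
The \emph{lasso} at~$x$ is the closed curve that runs straight
from~$x$ to $(r+R)\omega_\theta$,
goes once anticlockwise around the circle of radius $r+R$
centred at the origin, and returns straight to~$x$.
By~\eqref{polar}, the straight parts contribute nothing
to the function~$h$ of Lemma~\ref{Lem.loop}.
As the circle surrounds the support of~$B$, we get
$$
  h(L)=\int_0^{2\pi}a(r+R,t)\,\der t=\Phi
  \qquad\mbox{and}\qquad
  |\Im h|\leq\int_0^{2\pi}|\Im a(r+R,t)|\,\der t\leq M \,.
$$
Put $g(r,\theta):=|(\nabla_{\!A}\psi)(r\omega_\theta)|$
and $K:=e^M/|e^{-i\Phi}-1|$, which is finite by~\eqref{flux}.
Dividing~\eqref{loop} by $r+R$, which is at least~$R$, we obtain
\begin{equation}\label{pointwise}
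  \frac{|\psi(r\omega_\theta)|}{r+R}
  \leq K\left(
  \frac{2}{R}\int_0^R g(r+s,\theta)\,\der s
  +\int_0^{2\pi}g(r+R,\theta+t)\,\der t
  \right).
\end{equation}
For all $s\geq0$ and $t\in\Real$, periodicity in the angle gives
\begin{equation}\label{shift}
  \int_0^{2\pi}\!\!\int_0^\infty g(r+s,\theta+t)^2\,r\,\der r\,\der\theta
  =\int_0^{2\pi}\!\!\int_s^\infty g(r,\theta)^2\,(r-s)\,\der r\,\der\theta
  \leq\|\nabla_{\!A}\psi\|_{L^2(\Real^2)}^2 \,.
\end{equation}
Take the norm of both sides of~\eqref{pointwise}
in $L^2(r\,\der r\,\der\theta)$.
Minkowski's integral inequality and~\eqref{shift} yield
\begin{equation}\label{final}
  \left\|\frac{\psi}{R+|x|}\right\|_{L^2(\Real^2)}
  \leq(2+2\pi)\,K\,\|\nabla_{\!A}\psi\|_{L^2(\Real^2)} \,.
\end{equation}
Since $(R+|x|)^2\leq(1+R^2)(1+|x|^2)$,
this proves~\eqref{Hardy} with the constant~\eqref{constant}.
\end{proof}

\begin{Remark}\label{Rem.optimal}
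Put $\alpha:=\Phi/2\pi$.
Any constant for which~\eqref{Hardy} holds
is at most $\dist(\alpha,\Int)^2$, the distance being taken in~$\Com$.
To check this, we use test functions of the kind
employed in \cite[Rem.~5]{K}.
For $m\in\Int$, a non-zero $f\in C_0^\infty((1,2))$ and $e^n>R$, set
$$
  \psi_n(r\omega_\theta):=f(n^{-1}\log r)\,u(\theta) \,,
  \qquad
  u(\theta):=\exp\left(i(m-\alpha)\theta
  +i\int_0^\theta a(R,t)\,\der t\right).
$$
The function~$u$ is $2\pi$-periodic.
With one-dimensional $L^2$ norms, the left-hand integral in~\eqref{Hardy}
equals $\|u\|^2(n^{-1}\|f'\|^2+n|m-\alpha|^2\|f\|^2)$,
and the right-hand one is $(1+o(1))\,n\|u\|^2\|f\|^2$ as $n\to\infty$.
Their ratio tends to $|m-\alpha|^2$, which proves the claim.
In particular, \eqref{flux} cannot be dropped.
For real fields, $\sin^2(\Phi/2)\geq4\dist(\alpha,\Int)^2$,
so~\eqref{constant} has the right dependence on the flux.
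\end{Remark}

\subsection{The Aharonov-Bohm potential}

The singular counterpart \cite[Thm.~2]{K} of Theorem~\ref{Thm.Hardy}
corresponds to a lasso with no handle.
In this case our argument is essentially that of~\cite{S},
where better constants are found for non-real flux.
Let $A(x):=\alpha\,(-x_2,x_1)/|x|^2$ with $\alpha\in\Com\setminus\Int$,
and let $\psi\in C_0^\infty(\Real^2\setminus\{0\})$.
On the centred circle through~$x$ we have $h(\tau)=\alpha\tau/|x|$.
Hence~\eqref{pointwise} holds with $R=0$,
$\Phi=2\pi\alpha$, $M=2\pi|\Im\alpha|$
and with the first term on its right-hand side omitted.
Taking norms as before, we find
$$
  \int_{\Real^2}|\nabla_{\!A}\psi(x)|^2\,\der x
  \geq\frac{|e^{-2\pi i\alpha}-1|^2\,e^{-4\pi|\Im\alpha|}}{4\pi^2}
  \int_{\Real^2}\frac{|\psi(x)|^2}{|x|^2}\,\der x \,.
$$

\subsection{Other gauges and exponents}

\begin{proof}[Proof of Theorem~\ref{Thm.robust}]
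We use the lasso of Section~\ref{Sec.proof}.
The contributions of its two straight parts to~$h(L)$ cancel,
so $h(L)=\Phi$ by the Stokes formula.
By~\eqref{decay},
$$
  |\Im h|\leq 2R\,\frac{\kappa}{R}+2\pi(r+R)\,\frac{\kappa}{r+2R}
  \leq(2+2\pi)\,\kappa \,.
$$
Therefore~\eqref{pointwise} holds with $M:=(2+2\pi)\kappa$.
Both~\eqref{shift} and Minkowski's inequality remain valid
with the exponent~$p$ in place of~$2$.
So does~\eqref{final}, which is then~\eqref{Hardy.p}.
\end{proof}

\begin{Remark}\label{Rem.gauge}
Every field~$B$ of Theorem~\ref{Thm.Hardy} has a smooth potential
for which~\eqref{Hardy} fails for all $c>0$.
Let~$A$ be given by~\eqref{gauge}.
For $n\geq1$, let $V_n\subset U_n$ be the open disks of radii $1$ and~$2$
centred at $(R+5n,0)$.
Since $B=0$ in~$U_n$, we have $A=\nabla\chi_n$ there
for some smooth complex function~$\chi_n$.
Choose $\eta_n\in C_0^\infty(U_n)$ equal to one on~$V_n$
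and a non-zero $F_n\in C_0^\infty(V_n)$ with $F_n\geq0$.
Given numbers $t_n>0$, put
$$
  F:=\sum_n t_nF_n \,,\qquad
  \tilde A:=A-i\nabla F \,,\qquad
  \psi_n:=e^{F+i\chi_n}\,\eta_n \,.
$$
Then $\rot\tilde A=B$, and
$\nabla_{\!\tilde A}\psi_n=e^{i\chi_n}\nabla\eta_n$
is independent of~$F$.
On the other hand, $\int|\psi_n|^2/(1+|x|^2)\,\der x$ tends to infinity
with~$t_n$ and does not depend on the other coefficients.
Each~$t_n$ can thus be chosen so that~$\psi_n$
violates~\eqref{Hardy} for~$\tilde A$ with $c=1/n$.
\end{Remark}

\end{document}
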